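# Distributed Approximate Computing with Constant Locality for General Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two correlated sources are compressed separately, and each sample of a function must be approximated from a constant number of compressed bits with vanishing error probability. Yuan, Guo, Huang and Jin found the rate region for sources with full support and left general sources open. We characterize the region for every pair of finite sources: it equals the variable-length zero-error region, which is the multi-letter extension of their region. The converse rounds the bits seen by each local decoder so that no source sequence causes an error. A $2\times 3$ source with one zero entry shows that the single-letter region is not tight in general. We also characterize the optimal rate with decoder side information for every source, and treat a large class of sources with more than two encoders. For lossless compression with side information, the optimal rate is the complementary graph entropy.

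## I. Introduction

A user of a large distributed data set often needs only a few values of a function of the data, and only to a given accuracy. It is then desirable to compress the data so that one value can be retrieved without reading the whole compressed file.

When the decoder may read everything, correlation between the sources lowers the rates needed for compression [2] and for computing [3]. Codes that guarantee a tolerance on each sample were studied in [4]. The cost of retrieval is measured by the locality, the number of compressed bits probed for one sample. For a single source, constant locality costs no rate [5], [6].

For two sources the situation is different. Vatedka, Chandar and Tchamkerten [7] showed that a source can be losslessly compressed below its entropy with constant locality if and only if it is not confusable. They did not determine the optimal rate in that case. Yuan, Guo, Huang and Jin [1] gave a single-letter achievable region for approximate computing and proved it optimal for sources with full support. They obtained a parallel result for decoder side information under a regularity condition, and listed the region for general sources as future work. Both converses use reverse hypercontractivity, which can fail once the distribution has a zero entry.

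In this work we remove the assumptions on the source. We prove that for every pair of finite sources, every function and every tolerance, *the rate region with constant locality equals the zero-error rate region*. Outside this region, the average error probability is bounded below by a constant that does not depend on the block length. The same equivalence holds with decoder side information, and for a class of sources with more than two encoders that goes well beyond full support.

The equivalence brings zero-error source coding [8]–[12] to bear on local decoding. It gives single-letter answers in new cases, such as lossless compression with a perfect confusability graph. It also shows that the region of [1] can be strictly too small, even if the source has just one zero entry. The general characterization is multi-letter. We show that a formula covering all sources would evaluate the Shannon capacity of every vertex-transitive graph.

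The main tool is a rounding lemma, which belongs to the family of removal lemmas for product spaces. Friedgut and Regev [13] proved a removal lemma for independent sets in product graphs. Closest to ours is the work of Alekseev and Filmus [14], who round approximate polymorphisms to exact ones over binary alphabets, and over larger alphabets under a flexibility condition. For two sources, that condition asks each alphabet to contain a symbol compatible with all symbols of the other. We need no such condition. Our proof follows their plan of combining Jones' regularity lemma [15] with a version of the "It Ain't Over Till It's Over" theorem [16]. We derive the version we need from Mossel's Gaussian bound [17], and treat irregular restrictions by the two-level method of Alon, Fischer, Krivelevich and Szegedy [18].

Section II formulates the problems. Sections III and IV give the achievable region and the converse. Section V treats more than two encoders, and Section VI treats side information. Graph characterizations and examples are in Section VII, and Section VIII concludes.

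## II. Problem Formulation and Preliminaries

### A. Local Decoding in Distributed Approximate Computing

Our main case is $m=2$ encoders. We write the definitions and proofs for general $m$, so that they also serve in Section V. Logarithms are binary, $h$ is the binary entropy, and $[n]=\{1,\dots,n\}$.

Let $(X_1,\dots,X_m)\sim p$ take values in finite alphabets $\mathcal X_1,\dots,\mathcal X_m$, in which every symbol has positive marginal probability. Let $E$ be the support of $p$, and put
$$\theta=\min_{x\in E}p(x),\qquad D=\max\{2,|\mathcal X_1|,\dots,|\mathcal X_m|\}.$$
The columns $X_{(i)}=(X_{1,i},\dots,X_{m,i})$, $i\in[n]$, are i.i.d. with law $p$. Encoder $k$ observes $\mathbf X_k=(X_{k,1},\dots,X_{k,n})$. We write $\mathbf x=(\mathbf x_1,\dots,\mathbf x_m)\in E^n$ if every column of $\mathbf x$ lies in $E$.

Fix a function $f:\prod_k\mathcal X_k\to\mathcal Z$, a tolerance $\epsilon\ge0$, and a distortion $d:\mathcal Z\times\hat{\mathcal Z}\to[0,\infty)$ with $\mathcal Z\subseteq\hat{\mathcal Z}$ and $d(z,z)=0$. Call $\hat z$ *acceptable* for $x$ if $d(f(x),\hat z)\le\epsilon$. Only the set of $x$ for which $\hat z$ is acceptable matters, so we may assume that $\hat{\mathcal Z}$ is finite.

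A code of length $n$, rates $R=(R_1,\dots,R_m)$ and locality $t$ has encoders
$$\mathrm{Enc}_k:\mathcal X_k^n\to\{0,1\}^{\lfloor nR_k\rfloor}$$
and decoders $\mathrm{Dec}_i$, $i\in[n]$. Decoder $i$ reads a fixed set of at most $t$ bits from each codeword. Let $e_i$ be the probability that its output is not acceptable for $X_{(i)}$. The rates $R$ are *achievable* if, for some fixed $t$, there are codes with $\max_i e_i\to0$ as $n\to\infty$. The closure of the set of achievable rates is $\mathscr R_{loc}(\epsilon)$.

Call test channels $p(u_k|x_k)$, applied independently, *feasible* if some function of $(U_1,\dots,U_m)$ is almost surely acceptable for $(X_1,\dots,X_m)$. The region $\tilde{\mathscr R}_{loc}(\epsilon)$ of [1] is the closed convex hull of the rates that satisfy $R_k\ge I(X_k;U_k)$ for all $k$, for some feasible channels. For $m=2$, it is contained in $\mathscr R_{loc}(\epsilon)$ [1, Theorem 1], with equality if $p$ has full support [1, Theorem 2].

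### B. Local Decoding with Side Information

Here $m=2$. Only $\mathbf X_1$ is encoded, and each $\mathrm{Dec}_i$ reads at most $t$ fixed bits of the codeword together with all of $\mathbf X_2$. The infimum of the achievable rates is $R_{loc}(\epsilon)$.

Let $\tilde R_{loc}(\epsilon)$ be the minimum of $I(X_1;U)$ over channels $p(u|x_1)$ for which some function of $(U,X_2)$ is almost surely acceptable. Then $R_{loc}(\epsilon)\le\tilde R_{loc}(\epsilon)$, with equality if some symbol $x_2$ has $p(x_1,x_2)>0$ for all $x_1$ [1, Theorems 5 and 6].

### C. Zero-Error Codes

A *zero-error code* of length $b$ consists of maps $\phi_k$ on $\mathcal X_k^b$ and a decoder with the following property. For every $\mathbf x\in E^b$, the decoder computes from $(\phi_1(\mathbf x_1),\dots,\phi_m(\mathbf x_m))$ an acceptable value for each of the $b$ columns. There is no locality constraint.

Let $\mathscr R_0(\epsilon)$ be the closure of the set of $R$ for which some zero-error code, of some length $b$, satisfies
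$$R_k\ge \frac1b H(\phi_k(\mathbf X_k)),\qquad k\in[m].$$
Likewise, let $R_0(\epsilon)$ be the infimum of $H(\phi_1(\mathbf X_1))/b$ over zero-error codes in which $\phi_2$ is the identity.

### D. Local Codes for One Source

**Lemma 1** ([5], [6]; see also [1, Theorem 1 and Remark 3]). *Let $U$ be a finite random variable and let $R>H(U)$. There is a constant $t$ such that $N$ i.i.d. copies of $U$ can be encoded into $\lfloor NR\rfloor$ bits, each copy is estimated from at most $t$ fixed bits, and the probability that any estimate is wrong tends to $0$ as $N\to\infty$.*

### E. Influences and Correlation

We recall some standard facts; see [17, Section 2]. Let $(V_j,W_j)$, $j\in[n]$, be independent pairs of finite random variables, not necessarily identically distributed. A real function $\psi(\mathbf V)$ has an orthogonal Efron–Stein decomposition $\psi=\sum_{B\subseteq[n]}\psi^{=B}$. The influence of coordinate $j$ is
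$$\mathrm{Inf}_j(\psi)=\mathbb E\,\mathrm{Var}\big(\psi\mid (V_l)_{l\ne j}\big)=\sum_{B\ni j}\|\psi^{=B}\|_2^2 .$$

For $\lambda\in(0,1)$, let $N_\lambda\psi=\sum_B\lambda^{|B|}\psi^{=B}$. This is the average of $\psi$ after each coordinate is resampled with probability $1-\lambda$. Hence $N_\lambda$ preserves the mean and the range $[0,1]$. Call $\psi$ *$(\lambda,\tau)$-regular* if $\mathrm{Inf}_j(N_\lambda\psi)\le\tau$ for all $j$. Increasing $\lambda$ or decreasing $\tau$ strengthens this property.

Let $T\psi(\mathbf w)=\mathbb E[\psi(\mathbf V)\mid\mathbf W=\mathbf w]$. If every pair has maximal correlation at most $\rho$, then
$$(T\psi)^{=B}=T(\psi^{=B}),\qquad \|T(\psi^{=B})\|_2\le\rho^{|B|}\|\psi^{=B}\|_2. \tag{1}$$
A pair is *connected* if its support, viewed as a bipartite graph on the values of positive probability, is connected. A connected pair has maximal correlation less than $1$ [19].

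**Lemma 2** (Mossel [17, Theorem 1.14], for two functions). *For all $\theta>0$ and $\rho,\alpha,\gamma\in(0,1)$, there are $\Gamma,\tau_0\in(0,1)$ such that the following holds for every $n$. Suppose that each pair $(V_j,W_j)$ has all nonzero probabilities at least $\theta$ and maximal correlation at most $\rho$. Let $\psi(\mathbf V)$ and $\omega(\mathbf W)$ take values in $[0,1]$, with $\mathbb E\psi\ge\alpha$, $\mathbb E\omega\ge\gamma$, and all influences at most $\tau_0$. Then $\mathbb E[\psi(\mathbf V)\omega(\mathbf W)]\ge\Gamma$.*

One can take $\Gamma$ to be half of the Gaussian quadrant probability $\underline\Gamma_\rho(\alpha,\gamma)$ of [17].

## III. The Achievable Rate Region

**Theorem 1.** *For every source, $\mathscr R_0(\epsilon)\subseteq\mathscr R_{loc}(\epsilon)$.*

*Proof.* Fix a zero-error code of length $b$. Encoder $k$ cuts its sequence into $\lfloor n/b\rfloor$ blocks and applies $\phi_k$ to each. The outputs are i.i.d., and it stores them using Lemma 1. The fewer than $b$ remaining symbols are stored uncompressed. Any rate above $H(\phi_k)/b$ suffices for large $n$.

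To answer a query, the decoder retrieves the $m$ outputs for the relevant block with a constant number of probes, and then applies the zero-error decoder. An error requires one of the $m$ codes from Lemma 1 to fail, and this has vanishing probability. ∎

## IV. The Converse

### A. The Converse Theorem

The following theorem is our main result.

**Theorem 2.** *Let $m=2$ and let $p$ be arbitrary. For every $R\notin\mathscr R_0(\epsilon)$ and every $t$, there is $\delta^*>0$ such that every code with rates $R$ and locality $t$, of any length $n$, satisfies*
$$\frac1n\sum_{i=1}^n e_i\ge\delta^*.$$
*Consequently,*
$$\mathscr R_{loc}(\epsilon)=\mathscr R_0(\epsilon).$$

Let $\tilde{\mathscr R}^{(b)}_{loc}(\epsilon)$ be the region of [1] for the source whose letters are blocks of $b$ columns. The distortion of a block is the maximum over its positions.

**Corollary 1.** *For $m=2$ and every source, $\mathscr R_{loc}(\epsilon)$ is the closure of $\bigcup_{b\ge1}\frac1b\tilde{\mathscr R}^{(b)}_{loc}(\epsilon)$.*

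*Proof.* Each set in the union is achievable, by [1, Theorem 1] applied to blocks. Conversely, the maps of a zero-error code are feasible test channels for blocks, with $I(\mathbf X_k;\phi_k)=H(\phi_k)$. So the closure contains $\mathscr R_0(\epsilon)$, and Theorem 2 applies. ∎

*Remark 1.* Theorem 2 contains [1, Theorem 2]. Under full support, any two sequences can occur together. For a zero-error code, the two channels from $X_{k,j}$ to $\phi_k(\mathbf X_k)$ are therefore feasible for each position $j$. Since $H(\phi_k)\ge\sum_jI(X_{k,j};\phi_k)$, we get $\mathscr R_0(\epsilon)\subseteq\tilde{\mathscr R}_{loc}(\epsilon)$.

*Remark 2.* Adaptive probing does not enlarge the region, because $t$ adaptive probes lie in a fixed set of fewer than $2^t$ positions. Randomized codes do not enlarge it either, because the randomness can be fixed without increasing the average error.

### B. Proof of Theorem 2

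The proof uses only the following property of the source.

**Definition 1.** The source is *linked* if there is a random variable $K$, which is a function of each $X_k$, with the following property after some renumbering of the sources. For every value $\kappa$ of $K$ and every $k\ge2$, the pair $\big(X_k,(X_1,\dots,X_{k-1})\big)$ is connected conditionally on $K=\kappa$.

Every source with $m=2$ is linked. Indeed, let $K$ be the connected component of the bipartite graph $E$ that contains $(X_1,X_2)$. This is the common part of Gács and Körner [20].

The key step says that a decoder which sees boundedly many labels, and rarely fails, never fails after each encoder changes its label with small probability.

**Lemma 3** (Rounding). *Let the source be linked. For every integer $L\ge1$ and every $\eta\in(0,1)$, there is $\delta>0$ such that the following holds for all $n$ and all $i\in[n]$. Let $\sigma_k:\mathcal X_k^n\to\mathcal A_k$ with $|\mathcal A_k|\le L$, and let $\mathcal F\subseteq E\times\prod_k\mathcal A_k$ satisfy*
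$$\mathbb P\big[(X_{(i)},\sigma_1(\mathbf X_1),\dots,\sigma_m(\mathbf X_m))\in\mathcal F\big]\le\delta. \tag{2}$$
*Then there are maps $\sigma'_k:\mathcal X_k^n\to\mathcal A_k$ such that $\mathbb P[\sigma_k'(\mathbf X_k)\ne\sigma_k(\mathbf X_k)]\le\eta$ for each $k$, and*
$$(x_{(i)},\sigma'_1(\mathbf x_1),\dots,\sigma'_m(\mathbf x_m))\notin\mathcal F\quad\text{for every }\mathbf x\in E^n. \tag{3}$$

We prove Lemma 3 in Section IV-C, and first deduce the theorem.

Since $\mathscr R_0(\epsilon)$ is closed, there is $\gamma>0$ with $(R_k+2\gamma)_{k\in[m]}\notin\mathscr R_0(\epsilon)$. Choose $\eta\in(0,1/2]$ with $h(\eta)+\eta t\le\gamma$. Take $\delta$ from Lemma 3 with $L=2^t$, and put $\delta^*=\delta\gamma/\log D$.

Suppose that some code has average error below $\delta^*$. Then at most $n\gamma/\log D$ indices have $e_i>\delta$. For each $k$ and $i$, we define a correction $C_{k,i}$, which is a function of $\mathbf x_k$ alone.

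- If $e_i>\delta$, let $C_{k,i}=x_{k,i}$. Its entropy is at most $\log D$.
- If $e_i\le\delta$, let $\sigma_k(\mathbf x_k)$ be the bits that $\mathrm{Dec}_i$ reads from codeword $k$. Let $\mathcal F$ consist of the tuples $(x,a_1,\dots,a_m)$ for which $\mathrm{Dec}_i(a_1,\dots,a_m)$ is not acceptable for $x$. Apply Lemma 3. Set $C_{k,i}=\sigma_k'(\mathbf x_k)$ when this differs from $\sigma_k(\mathbf x_k)$, and $C_{k,i}=*$ otherwise. Its entropy is at most $h(\eta)+\eta t\le\gamma$.

Now define
$$\phi_k(\mathbf x_k)=\big(\mathrm{Enc}_k(\mathbf x_k),C_{k,1},\dots,C_{k,n}\big).$$
At an index of the first kind, a decoder that sees all the $\phi_k$ knows the column and outputs $f(x_{(i)})$. At an index of the second kind, it recovers all the $\sigma'_k(\mathbf x_k)$ and applies $\mathrm{Dec}_i$ to them. By (3), the output is acceptable for every $\mathbf x\in E^n$.

We have thus built a zero-error code of length $n$ with
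$$H(\phi_k)\le nR_k+\frac{n\gamma}{\log D}\log D+n\gamma=n(R_k+2\gamma).$$
This contradicts the choice of $\gamma$, and proves the lower bound. Hence $\mathscr R_{loc}(\epsilon)\subseteq\mathscr R_0(\epsilon)$, and Theorem 1 gives equality. ∎

### C. Proof of Lemma 3

Let $\mathbf K=(K_1,\dots,K_n)$ be the sequence of common parts. For a value $\boldsymbol\kappa$ of $\mathbf K$, call the event $\{\mathbf K=\boldsymbol\kappa\}$ a *fiber*. Each $\mathbf x_k$ determines its fiber. Conditionally on a fiber, the columns are independent, and every possible value of a column has probability at least $\theta$.

Whenever we work in a fiber, sequences range over the values of positive conditional probability. For a function $\psi$ of $\mathbf x_k$ and a value $z$ of $\mathbf X_{k,J}=(X_{k,j})_{j\in J}$, let $\psi|_z$ be the function of the remaining coordinates obtained by fixing $z$. Write $\psi_{k,a}=\mathbb 1\{\sigma_k=a\}$.

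We use two lemmas, proved in Appendices A and B.

**Lemma 4** (Counting). *Let the source be linked. For every $\alpha\in(0,1)$, there are $\beta,\lambda,\tau\in(0,1)$ such that the following holds in every fiber of every length. If $\psi_k(\mathbf X_k)$, $k\in[m]$, are $(\lambda,\tau)$-regular functions with values in $[0,1]$ and means at least $\alpha$, then $\mathbb E\prod_k\psi_k(\mathbf X_k)\ge\beta$.*

**Lemma 5** (Regularity). *For all $\lambda,\tau,\xi\in(0,1)$ and every integer $s$, there is $s'\ge s$, depending only on these numbers, $m$ and $D$, such that the following holds in every fiber and for all maps $\sigma_k$. Every $J\subseteq[n]$ with $|J|\le s$ is contained in a set $J'$ with $|J'|\le s'$ such that, for all $k$ and $a$,*
$$\mathbb P\big[\psi_{k,a}|_{\mathbf X_{k,J'}}\text{ is not }(\lambda,\tau)\text{-regular}\big]\le\xi .$$

*Choice of constants.* Put
$$\alpha=\frac{\eta}{8mL},\qquad \zeta=\frac{\eta^2}{64mL},\qquad r^*=\lceil m/\zeta\rceil .$$
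Take $\beta,\lambda,\tau$ from Lemma 4. From now on, "regular" means $(\lambda,\tau)$-regular. Let $s_0=1$. Recursively, let $\xi_r=\theta^{s_r}/(3mL)$, and let $s_{r+1}$ be the bound in Lemma 5 for $s=s_r$ and $\xi=\xi_r$. Finally, set
$$\delta_0=\beta\,\theta^{s_{r^*}},\qquad \delta=\tfrac12\,\delta_0\min\{\eta,\theta\}.$$
These constants depend only on $p$, $L$ and $\eta$.

Call a fiber *good* if the event in (2) has conditional probability less than $\delta_0$, and *bad* otherwise. By Markov's inequality,
$$\mathbb P[\text{the fiber is bad}]\le\tfrac12\min\{\eta,\theta\}. \tag{4}$$
In Steps 1–3 we fix a good fiber and condition on it.

*Step 1: Two sets of coordinates.* Start from $J_0=\{i\}$ and apply Lemma 5 repeatedly. This gives $J_0\subseteq J_1\subseteq\dots\subseteq J_{r^*}$ with $|J_r|\le s_r$, where $J_{r+1}$ satisfies the conclusion of Lemma 5 with $\xi=\xi_r$. Define
$$\mu^J_{k,a}(z)=\mathbb P[\sigma_k(\mathbf X_k)=a\mid \mathbf X_{k,J}=z],\qquad \Phi(J)=\sum_{k,a}\mathbb E\big[\mu^J_{k,a}(\mathbf X_{k,J})^2\big].$$
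The function $\Phi$ is nondecreasing and takes values in $[0,m]$. So some $r<r^*$ has $\Phi(J_{r+1})-\Phi(J_r)\le\zeta$. Write $J=J_r$ and $J'=J_{r+1}$. By orthogonality of martingale increments,
$$\sum_{k,a}\mathbb E\Big[\big(\mu^{J'}_{k,a}(\mathbf X_{k,J'})-\mu^J_{k,a}(\mathbf X_{k,J})\big)^2\Big]\le\zeta. \tag{5}$$

*Step 2: A common value on $J'\setminus J$.* Let $\mathbf X^*$ be an independent copy of the columns in $J'\setminus J$. Then $(\mathbf X_{k,J},\mathbf X_k^*)$ has the law of $\mathbf X_{k,J'}$.

Each value $z$ of $\mathbf X_{k,J}$ has probability at least $\theta^{s_r}$. Therefore
$$\sum_{k,a}\sum_z\mathbb P\big[\psi_{k,a}|_{(z,\mathbf X^*_k)}\text{ is not regular}\big]\le mL\,\theta^{-s_r}\xi_r=\tfrac13 . \tag{6}$$

For a value $\mathbf x^*$ of $\mathbf X^*$, define
$$\Delta(\mathbf x^*)=\sum_{k,a}\mathbb E\Big[\mu^J_{k,a}(\mathbf X_{k,J})\,\mathbb 1\big\{\mu^{J'}_{k,a}(\mathbf X_{k,J},\mathbf x_k^*)<\alpha\big\}\Big].$$
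When the indicator equals one, we have $\mu^J_{k,a}\le\alpha+|\mu^{J'}_{k,a}-\mu^J_{k,a}|$. By (5) and the Cauchy–Schwarz inequality,
$$\mathbb E\,\Delta(\mathbf X^*)\le mL\alpha+\sqrt{mL\zeta}=\eta/4 .$$
Thus $\Delta(\mathbf X^*)>\eta/2$ with probability at most $1/2$. Together with (6), this shows that we can fix $\mathbf x^*$ such that

(a) $\psi_{k,a}|_{(z,\mathbf x_k^*)}$ is regular for **all** $k$, $a$ and $z$;

(b) $\Delta(\mathbf x^*)\le\eta/2$.

*Step 3: Rounding in a good fiber.* Call a label $a\in\mathcal A_k$ *heavy* at $z$ if $\mu^{J'}_{k,a}(z,\mathbf x^*_k)\ge\alpha$. Since $\alpha\le1/L$, every $z$ has a heavy label.

Set $\sigma'_k(\mathbf x_k)=\sigma_k(\mathbf x_k)$ if this label is heavy at $\mathbf x_{k,J}$. Otherwise, let $\sigma_k'(\mathbf x_k)$ be any label that is heavy at $\mathbf x_{k,J}$. The definition of $\Delta$ and (b) give
$$\sum_k\mathbb P[\sigma'_k(\mathbf X_k)\ne\sigma_k(\mathbf X_k)]=\Delta(\mathbf x^*)\le\eta/2. \tag{7}$$

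Take any $\mathbf x\in E^n$ in the fiber, and put $a_k=\sigma'_k(\mathbf x_k)$. With probability at least $\theta^{|J'|}$, the source agrees with $\mathbf x$ on $J$ and with $\mathbf x^*$ on $J'\setminus J$. Given this event, the remaining columns keep their law. The restrictions of the functions $\psi_{k,a_k}$ are regular by (a), and they have means at least $\alpha$ because the labels are heavy. Since $i\in J$, Lemma 4 yields
$$\mathbb P\big[X_{(i)}=x_{(i)},\ \sigma_k(\mathbf X_k)=a_k\text{ for all }k\big]\ge\beta\,\theta^{|J'|}\ge\delta_0 .$$
The fiber is good, so $(x_{(i)},a_1,\dots,a_m)\notin\mathcal F$. This proves (3) on every good fiber.

*Step 4: Bad fibers.* Let $\boldsymbol\kappa$ be bad. We have $\mathbb P[K_i=\kappa_i]\ge\theta$, so by (4) there is a good $\tilde{\boldsymbol\kappa}$ with $\tilde\kappa_i=\kappa_i$. Fix one point $\tilde{\mathbf x}\in E^n$ in the fiber of $\tilde{\boldsymbol\kappa}$.

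For $\mathbf x_k$ in the fiber of $\boldsymbol\kappa$, let $\mathbf y_k$ be $\tilde{\mathbf x}_k$ with its $i$th symbol replaced by $x_{k,i}$. Then $\mathbf y_k$ lies in the good fiber, and we define $\sigma'_k(\mathbf x_k)=\sigma'_k(\mathbf y_k)$. If $\mathbf x\in E^n$, then $\mathbf y\in E^n$ and $y_{(i)}=x_{(i)}$. So (3) for $\mathbf x$ follows from (3) for $\mathbf y$.

Finally, (4) and (7) show that $\sigma_k'$ differs from $\sigma_k$ with unconditional probability at most $\eta$. ∎

## V. Generalization to More than Two Encoders

Sections III and IV-B use the assumption $m=2$ only to know that the source is linked. The same proofs therefore give the following theorem.

**Theorem 3.** *Theorem 2 holds for every linked source with any number of encoders.*

The result for $m$ encoders in [1] requires full support. A source is linked, with $K$ constant, in each of the following more general cases.

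1. Any two points of $E$ are joined by a path in $E$ that changes one coordinate at a time. Such a path projects to a walk in each bipartite graph of Definition 1.
2. The sources form a Markov chain $X_1-X_2-\dots-X_m$, and consecutive pairs are connected.
3. The sources are conditionally independent given a finite hidden variable $Y$, and each pair $(X_k,Y)$ is connected.

In cases 2 and 3, two values of $X_k$ that are compatible with a common value of $X_{k-1}$, or of $Y$ respectively, are also compatible with a common value of $(X_1,\dots,X_{k-1})$. This gives the required connectedness.

Not every source is linked. An example is $(X_1,X_2,X_1\oplus X_2)$ with $X_1,X_2$ independent uniform bits. We do not prove the converse for such sources.

## VI. Constant Locality with Side Information

**Theorem 4.** *For every source, $R_{loc}(\epsilon)=R_0(\epsilon)$.*

*Proof.* For achievability, use the scheme of Theorem 1 for $\phi_1$. The decoder takes the relevant block of $\mathbf X_2$ from its side information.

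For the converse, the decoder reads all of $\mathbf x_2$, but only a bounded amount of information about it matters. Let $\sigma_1(\mathbf x_1)$ be the bits read by $\mathrm{Dec}_i$, and let $\sigma_2(\mathbf x_2)$ be the table
$$a\mapsto\mathrm{Dec}_i(a,\mathbf x_2).$$
There are at most $|\hat{\mathcal Z}|^{2^t}$ tables. Let $\mathcal F$ consist of the triples $(x,a,\text{table})$ in which the entry of the table at $a$ is not acceptable for $x$.

Repeat Section IV-B with $L=\max\{2^t,|\hat{\mathcal Z}|^{2^t}\}$. The corrections of the encoder still have entropy at most $h(\eta)+\eta t$, and the zero-error decoder computes $\sigma'_2(\mathbf x_2)$ itself. Hence, for every $\gamma>0$, a code of rate $R$ and locality $t$ with small enough average error gives $R_0(\epsilon)\le R+2\gamma$. ∎

Theorem 4 also weakens the condition under which the single-letter rate is optimal. Say that the distortion has *Helly number at most $r$* if a subset of $\mathcal Z$ is within $\epsilon$ of a common $\hat z$ whenever each of its subsets of size at most $r$ is. One can take $r=2$ for Hamming distortion. For Euclidean distance with $\hat{\mathcal Z}=\mathbb R^\ell$, Helly's theorem gives $r=\ell+1$.

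**Corollary 2.** *Suppose that the Helly number is at most $r$, and that any $r$ or fewer symbols of $\mathcal X_1$ have a common neighbor in the bipartite graph $E$. Then $R_{loc}(\epsilon)=\tilde R_{loc}(\epsilon)$.*

*Proof.* Take a zero-error code of length $b$ with side information, and fix a position $j$, a value $u$ of $\phi_1$ and a symbol $x_2$. Let $A$ be the set of neighbors of $x_2$ that occur at position $j$ in some sequence of $\phi_1^{-1}(u)$.

Given at most $r$ elements of $A$, choose such a sequence for each. By hypothesis, there is one sequence $\mathbf x_2$, with $j$th symbol $x_2$, that is compatible with all of them. The $j$th output of the decoder on $(u,\mathbf x_2)$ is then acceptable for all the chosen elements. By the Helly property, a single $\hat z$ is acceptable for all of $A\times\{x_2\}$.

So the channel from $X_{1,j}$ to $\phi_1(\mathbf X_1)$ meets the constraint that defines $\tilde R_{loc}(\epsilon)$. Hence
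$$H(\phi_1)\ge\sum_jI(X_{1,j};\phi_1)\ge b\,\tilde R_{loc}(\epsilon).$$
Theorem 4 and the bound $R_{loc}(\epsilon)\le\tilde R_{loc}(\epsilon)$ complete the proof. ∎

For Hamming distortion, the zero-error step in this proof is known [12]. Corollary 2 applies to the card game of [1, Example 1], which [1, Theorem 6] does not cover. It shows that the achievable rate $2/3$ found there is optimal.

## VII. Graph Characterizations and Examples

### A. Lossless Compression

Let $m=2$, let $f$ be the identity, let $d$ be the Hamming distortion, and let $\epsilon=0$. The *confusability graph* $G_k$ joins two distinct symbols of $\mathcal X_k$ if they have a common neighbor in $E$.

With side information, $\phi_1$ defines a zero-error code exactly when it properly colors the strong power $G_1^{\boxtimes b}$ [8], [9]. The infimum of $H(\phi_1)/b$ over such colorings is the complementary graph entropy $\bar H(G_1,X_1)$ [10]. In contrast, $\tilde R_{loc}(0)$ is Körner's graph entropy $H(G_1,X_1)$, the minimum of $I(X_1;U)$ over random independent sets $U\ni X_1$. Let $\Theta(G)$ denote the Shannon capacity of a graph $G$.

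**Corollary 3.** *For lossless compression with constant locality, the following hold.*

1. *With side information, $R_{loc}(0)=\bar H(G_1,X_1)$.*
2. *If $G_1$ is perfect, this rate equals $H(G_1,X_1)$.*
3. *If $G_1$ is vertex-transitive and $X_1$ is uniform, this rate equals $\log|\mathcal X_1|-\log\Theta(G_1)$.*
4. *In the distributed problem, the least value of $R_k$ in $\mathscr R_{loc}(0)$ is $\bar H(G_k,X_k)$. If $G_2$ is complete, then*
$$\mathscr R_{loc}(0)=\{R_1\ge\bar H(G_1,X_1),\ R_2\ge H(X_2)\}.$$

*Proof.* Part 1 is Theorem 4. Parts 2 and 3 then follow from known evaluations of $\bar H$, whose proofs we recall.

For part 2, a perfect graph and its complement have graph entropies summing to $H(X_1)$ [21]. So there is a random clique $W\ni X_1$ with $H(X_1|W)=H(G_1,X_1)$. Generate such a clique independently at each position. Their product is a clique of $G_1^{\boxtimes b}$, so together with the color it determines $\mathbf X_1$. Hence $H(\phi_1)\ge bH(X_1|W)$. The reverse bound is $R_{loc}(0)\le\tilde R_{loc}(0)$.

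For part 3, let $N=|\mathcal X_1|^b$, and let $\alpha_b$ be the independence number of $G_1^{\boxtimes b}$. Every proper coloring has entropy at least $\log(N/\alpha_b)$. Conversely, the images of a largest independent set under $\lfloor(N/\alpha_b)\ln N\rfloor+1$ random automorphisms cover all vertices with positive probability. Divide the logarithms by $b$ and use $\alpha_b^{1/b}\to\Theta(G_1)$.

For part 4, each map in a distributed zero-error code properly colors the corresponding strong power. Conversely, a proper coloring on one side and the identity on the other form a zero-error code. Also, $\bar H(G_2,X_2)=H(X_2)$ when $G_2$ is complete. Now apply Theorem 2. ∎

### B. Examples

**Example 1** (Cycles). Let $X_1$ be uniform on $\mathbb Z_5$, and let $X_2$ equal $X_1$ or $X_1+1$ with equal probability. Then $G_1$ is the pentagon, and $\Theta(G_1)=\sqrt5$ [22], [23]. The rates for lossless compression with side information are as follows.

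| Setting | Rate in bits |
|---|---|
| No locality constraint [2] | $H(X_1\mid X_2)=1$ |
| Optimal with constant locality | $\tfrac12\log5\approx1.161$ |
| Single-letter scheme of [1] | $\log\tfrac52\approx1.322$ |

The optimum is attained with $b=2$ and $\phi_1(x,x')=x'-2x$, which is Shannon's coloring. For the same source on $\mathbb Z_q$ with $q\ge5$, the optimal rate is $\log q-\log\Theta(C_q)$. A formula for general sources would therefore evaluate the Shannon capacity of every odd cycle.

**Example 2** (One zero entry). Let $\mathcal X_1=\{0,1\}$, $\mathcal X_2=\{0,2,3\}$ and $f(x_1,x_2)=(x_1,x_2)$. Take $\hat{\mathcal Z}=\mathbb R^2$ with Euclidean distance, and $\epsilon=1/2$. The distribution is

| $p(x_1,x_2)$ | $x_2=0$ | $x_2=2$ | $x_2=3$ |
|---|---|---|---|
| $x_1=0$ | $13/16$ | $1/32$ | $1/32$ |
| $x_1=1$ | $0$ | $1/16$ | $1/16$ |

Put $q=\mathbb P[X_2\ne0]=3/16$. Then $H(X_1)=h(1/8)$ and $H(X_2)=h(q)+q$. We claim that every point of $\tilde{\mathscr R}_{loc}(1/2)$ satisfies
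$$\frac{R_1}{h(1/8)}+\frac{R_2-h(q)}{q}\ge1. \tag{8}$$

Consider feasible test channels. The point $(0,0)$ is at distance at least $2$ from $(0,2)$ and $(0,3)$. So $U_2$ determines whether $X_2=0$, and $I(X_2;U_2)\ge h(q)$. If $U_1$ determines $X_1$, then (8) follows.

Otherwise, some value of $U_1$ is compatible with both values of $X_1$. The points $(0,2)$ and $(1,3)$ are at distance $\sqrt2>1$, so no value of $U_2$ is compatible with both $2$ and $3$. Then $U_2$ determines $X_2$, and (8) again follows. The inequality is linear, so it passes to the closed convex hull.

Now consider the following code of length $2$. Encoder 1 sends $x_{1,1}+x_{1,2}$. Encoder 2 sends the positions of its zeros, and if there are none, it also sends both symbols.

If encoder 2 has no zeros, the decoder outputs $(1/2,x_{2,j})$ at position $j$. Otherwise, $x_{1,j}=0$ at a position where $x_{2,j}=0$, so the sum reveals both symbols of encoder 1. The decoder then outputs $(0,0)$ where $x_{2,j}=0$, and $(x_{1,j},5/2)$ elsewhere.

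This is a zero-error code with rates
$$R_1=h(1/8)-\tfrac7{64},\qquad R_2=h(q)+q^2 .$$
For these rates, the left side of (8) is
$$1-\frac{7}{64\,h(1/8)}+\frac3{16}<0.987 .$$
By Theorem 1, $\mathscr R_{loc}(1/2)$ is strictly larger than $\tilde{\mathscr R}_{loc}(1/2)$. Thus the conclusion of [1, Theorem 2] can fail when a single entry of $p$ vanishes.

## VIII. Conclusion

For two encoders and for decoder side information, constant decoding locality costs exactly as much rate as zero error, whatever the source. The single-letter region of [1] is the first term of the exact multi-letter region, and later terms can be strictly larger.

Two questions remain. The first is whether Theorem 3 holds for sources that are not linked. This would follow from Lemma 3 for all sources, a statement close to a conjecture in [14]. The second concerns the constant $\delta^*$, which our regularity argument makes extremely small. For lossless compression of confusable sources, [7] gives a lower bound $2^{-O(t)}$ on the largest error probability. We do not know whether such a bound holds everywhere outside $\mathscr R_0(\epsilon)$.

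## Appendix A: Proof of Lemma 4

We first show that the conditional mean of a regular function is rarely close to zero.

**Lemma 6.** *For all $\theta>0$ and $\rho,\alpha,\gamma\in(0,1)$, there are $c,\lambda,\tau\in(0,1)$ such that the following holds for pairs as in Lemma 2. If $\psi(\mathbf V)$ takes values in $[0,1]$, is $(\lambda,\tau)$-regular and has mean at least $\alpha$, then $\mathbb P[T\psi(\mathbf W)\le c]\le\gamma$.*

*Proof.* Take $\Gamma$ and $\tau_0$ from Lemma 2. Put $c=\Gamma/5$ and $\tau=c^2\tau_0$, and choose $\lambda\in[\rho,1)$ with $(1-\lambda)/(1-\rho)\le\Gamma/2$.

Let $\chi$ equal $1$ on $[0,c]$ and $0$ on $[2c,1]$, and be linear in between. Put $\omega=\chi(T\psi)$. Since $\chi$ is $(1/c)$-Lipschitz and $\lambda\ge\rho$, (1) gives
$$\mathrm{Inf}_j(\omega)\le c^{-2}\,\mathrm{Inf}_j(T\psi)\le c^{-2}\,\mathrm{Inf}_j(N_\lambda\psi)\le\tau_0 .$$

Suppose that $\mathbb P[T\psi\le c]>\gamma$. Then $\mathbb E\omega\ge\gamma$, and Lemma 2 applied to $N_\lambda\psi$ and $\omega$ gives $\mathbb E[(TN_\lambda\psi)\,\omega]\ge\Gamma$. By (1) and $\|\psi\|_2\le1$,
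$$\|T\psi-TN_\lambda\psi\|_2\le\max_{s\ge0}(1-\lambda^s)\rho^s\le(1-\lambda)\max_{s\ge0}s\rho^s\le\frac{1-\lambda}{1-\rho}\le\frac\Gamma2 .$$
Hence $\mathbb E[(T\psi)\,\omega]\ge\Gamma/2$. But $(T\psi)\,\omega\le2c<\Gamma/2$ pointwise, a contradiction. ∎

We now prove Lemma 4. Definition 1 involves finitely many connected pairs, so their maximal correlations are at most some $\rho\in(0,1)$. Their nonzero probabilities are at least $\theta$.

Put $\beta_1=\alpha$. For $k=2,\dots,m$, take $c_k,\lambda_k,\tau_k$ from Lemma 6 with $\gamma=\beta_{k-1}/2$, and put $\beta_k=c_k\beta_{k-1}/2$. Let $\lambda=\max_k\lambda_k$ and $\tau=\min_k\tau_k$.

We show by induction that $\mathbb E\prod_{l\le k}\psi_l\ge\beta_k$. This holds for $k=1$. For $k\ge2$, apply Lemma 6 with $\mathbf V=\mathbf X_k$ and $\mathbf W=(\mathbf X_1,\dots,\mathbf X_{k-1})$. It gives
$$\mathbb E\prod_{l\le k}\psi_l=\mathbb E\Big[(T\psi_k)\prod_{l<k}\psi_l\Big]\ge c_k\Big(\mathbb E\prod_{l<k}\psi_l-\mathbb P[T\psi_k\le c_k]\Big)\ge\beta_k .$$
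Take $\beta=\min\{\beta_m,\alpha^m\}$. The second term covers length zero, where the functions are constants. ∎

## Appendix B: Proof of Lemma 5

For a function $\psi$ of $\mathbf x_k$ and a set $J\subseteq[n]$, define
$$\Psi_\psi(J)=\mathbb E\,\big\|N_\lambda(\psi|_{\mathbf X_{k,J}})\big\|_2^2=\sum_{B\subseteq[n]}\lambda^{2|B\setminus J|}\|\psi^{=B}\|_2^2 . \tag{9}$$
The identity holds because both sides equal the squared norm of $\psi$ after noise is applied only to the coordinates outside $J$. Thus $\Psi_\psi$ is nondecreasing in $J$ and is at most $\|\psi\|_2^2$. The sum $\Psi(J)=\sum_{k,a}\Psi_{\psi_{k,a}}(J)$ therefore lies in $[0,m]$.

Suppose that the current set $J$ fails the conclusion for some $\psi=\psi_{k,a}$. For each $z$ such that $\psi|_z$ is not regular, choose $j(z)\notin J$ with $\mathrm{Inf}_{j(z)}(N_\lambda(\psi|_z))>\tau$. Add all these coordinates to $J$ to obtain $J^+$. Then $|J^+|\le|J|+D^{|J|}$.

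Applying (9) to each $\psi|_z$, with $B$ ranging over subsets of $[n]\setminus J$, we get
$$\Psi_\psi(J^+)-\Psi_\psi(J)=\mathbb E_z\sum_{B}\big(\lambda^{2|B\setminus J^+|}-\lambda^{2|B|}\big)\big\|(\psi|_z)^{=B}\big\|_2^2 .$$
All terms are nonnegative. If $\psi|_z$ is not regular, the terms with $j(z)\in B$ sum to at least
$$(\lambda^{-2}-1)\,\mathrm{Inf}_{j(z)}\big(N_\lambda(\psi|_z)\big)>(\lambda^{-2}-1)\tau .$$
Such $z$ have total probability greater than $\xi$. So $\Psi$ increases by at least $(\lambda^{-2}-1)\tau\xi$.

The process therefore stops after at most $m/((\lambda^{-2}-1)\tau\xi)$ steps. Its final set $J'$ satisfies the conclusion, and $|J'|$ is bounded in terms of $s,\lambda,\tau,\xi,m$ and $D$. ∎

## References

[1] D. Yuan, T. Guo, Z. Huang, and S. Jin, "Distributed approximate computing with constant locality," arXiv:2312.04141, 2023.

[2] D. Slepian and J. Wolf, "Noiseless coding of correlated information sources," *IEEE Trans. Inf. Theory*, vol. 19, no. 4, 1973.

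[3] A. Orlitsky and J. Roche, "Coding for computing," *IEEE Trans. Inf. Theory*, vol. 47, no. 3, 2001.

[4] S. Basu, D. Seo, and L. R. Varshney, "Hypergraph-based source codes for function computation under maximal distortion," *IEEE J. Sel. Areas Inf. Theory*, vol. 3, no. 4, 2022.

[5] A. Mazumdar, V. Chandar, and G. W. Wornell, "Local recovery in data compression for general sources," in *Proc. IEEE ISIT*, 2015.

[6] K. Tatwawadi, S. S. Bidokhti, and T. Weissman, "On universal compression with constant random access," in *Proc. IEEE ISIT*, 2018.

[7] S. Vatedka, V. Chandar, and A. Tchamkerten, "Local decoding in distributed compression," *IEEE J. Sel. Areas Inf. Theory*, vol. 3, no. 4, 2022.

[8] H. S. Witsenhausen, "The zero-error side information problem and chromatic numbers," *IEEE Trans. Inf. Theory*, vol. 22, no. 5, 1976.

[9] N. Alon and A. Orlitsky, "Source coding and graph entropies," *IEEE Trans. Inf. Theory*, vol. 42, no. 5, 1996.

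[10] P. Koulgi, E. Tuncel, S. L. Regunathan, and K. Rose, "On zero-error source coding with decoder side information," *IEEE Trans. Inf. Theory*, vol. 49, no. 1, 2003.

[11] P. Koulgi, E. Tuncel, S. L. Regunathan, and K. Rose, "On zero-error coding of correlated sources," *IEEE Trans. Inf. Theory*, vol. 49, no. 11, 2003.

[12] N. Charpenay, M. Le Treust, and A. Roumy, "Optimal zero-error coding for computing under pairwise shared side information," arXiv:2211.03649, 2022.

[13] E. Friedgut and O. Regev, "Kneser graphs are like Swiss cheese," *Discrete Analysis*, 2018:2.

[14] Y. Alekseev and Y. Filmus, "Approximate polymorphisms of predicates," arXiv:2506.12155, 2025.

[15] C. Jones, "A noisy-influence regularity lemma for Boolean functions," arXiv:1610.06950, 2016.

[16] E. Mossel, R. O'Donnell, and K. Oleszkiewicz, "Noise stability of functions with low influences: invariance and optimality," *Ann. of Math.*, vol. 171, 2010.

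[17] E. Mossel, "Gaussian bounds for noise correlation of functions," *Geom. Funct. Anal.*, vol. 19, 2010; arXiv:math/0703683.

[18] N. Alon, E. Fischer, M. Krivelevich, and M. Szegedy, "Efficient testing of large graphs," *Combinatorica*, vol. 20, 2000.

[19] H. S. Witsenhausen, "On sequences of pairs of dependent random variables," *SIAM J. Appl. Math.*, vol. 28, 1975.

[20] P. Gács and J. Körner, "Common information is far less than mutual information," *Probl. Control Inf. Theory*, vol. 2, 1973.

[21] I. Csiszár, J. Körner, L. Lovász, K. Marton, and G. Simonyi, "Entropy splitting for antiblocking corners and perfect graphs," *Combinatorica*, vol. 10, 1990.

[22] C. E. Shannon, "The zero error capacity of a noisy channel," *IRE Trans. Inf. Theory*, vol. 2, no. 3, 1956.

[23] L. Lovász, "On the Shannon capacity of a graph," *IEEE Trans. Inf. Theory*, vol. 25, no. 1, 1979.
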